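\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Plin}{\Phi_{\mathrm{lin}}}
\DeclareMathOperator{\Sym}{Sym}

\title{The spectral transform for ultradiscrete dimer systems\\ and the ultradiscrete KP equation}
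\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the direct and inverse spectral problems for the ultradiscrete dimer integrable system of an arbitrary Newton polygon, over $\R$ and for all states, generic or not. A state is equivalent to its Casimirs together with $g$ unordered, arbitrary points of the plane, where $g$ is the number of interior lattice points of the polygon. Every level set of the conserved quantities is a tropical Jacobian divided by a product of symmetric groups. As a consequence we solve the Cauchy problem for the ultradiscrete KP equation, by tropical theta functions, for any doubly periodic real data on a spacelike surface.
\end{abstract}

\section{Introduction}

The box and ball system of Takahashi and Satsuma \cite{TS} is the prototype of an ultradiscrete integrable system, that is, of a piecewise linear equation obtained from a discrete soliton equation by replacing $(+,\times)$ with $(\max,+)$ \cite{TTMS}. Such an equation makes sense for arbitrary real initial values, and one would like an inverse scattering theory which covers all of them and is expressed in max-plus terms only. For the ultradiscrete KdV (udKdV) equation on the line, a theory of this kind was proposed in \cite{WNSRG} and completed by Nimmo, Gilson and Willox \cite{NGW}. They encode any finitely supported real state by a background and finitely many masses and phases. The phases are read off from the \emph{split points} at which a max-plus eigenfunction changes from one branch to another.

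Under periodic boundary conditions one expects instead a tropical spectral curve and a linear motion on its Jacobian. This picture has been developed one family at a time. The periodic box and ball system was linearised by Kuniba, Takagi and Takenouchi \cite{KTT}, and an extension to higher rank, based on several conjectures, was given in \cite{KT}. Inoue and Takenawa \cite{IT1,IT2} proved that a level set of the ultradiscrete periodic Toda lattice is a tropical Jacobian when the curve is smooth, and Inoue and Iwao \cite{II} constructed theta function solutions of its higher rank analogue. Singular curves are less well understood, even for the Toda lattice \cite{Ta}, although they appear as soon as two solitons have the same mass.

Before ultradiscretisation, these examples belong to a single theory \cite{ILP}. Goncharov and Kenyon \cite{GK} attach to every convex lattice polygon an integrable system whose states are edge weights on a bipartite graph on the torus. The doubly periodic reductions of the discrete KP equation correspond to quadrilaterals. The spectral transform of these systems is due to Kenyon and Okounkov \cite{KO}, and Fock \cite{Fo} inverted it by theta functions. The work closest to ours is that of George \cite{Ge}, who takes the tropical limit of Fock's formula and obtains a map from tropical spectral data to weights. The forward transform is deferred there to joint work with Galashin. To solve a Cauchy problem one must know that \emph{every} state has spectral data, and in what sense they are unique. This cannot be read off from the classical bijection, since a limit of injective maps need not be injective. We shall see that the Jacobians do fold in the limit.

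We settle the question for all polygons and all real states. Let $g$ be the number of interior lattice points of the polygon. Our principal result, Theorem~\ref{thm:main}, is that the space of states is piecewise linearly homeomorphic to
\[
\{\text{Casimirs}\}\times\Sym^g(\R^2),
\]
and that integer points correspond to integer points. The $g$ points determine the spectral curve and a divisor on it. For a generic state they are the split points of explicit max-plus cofactors (Theorem~\ref{thm:direct}), and for any other state they are obtained by continuity. It follows that every level set is the quotient of a tropical Jacobian by a product of symmetric groups, one for each multiple edge of the curve, and we count its integer points. Quotients and counting formulae of this shape appear for box and ball systems in \cite{KTT,KT}. To our knowledge they have not been obtained for general dimer systems, and neither has the bijectivity of the transform. Finally, we show that all doubly periodic solutions of the ultradiscrete KP (udKP) equation, with spacelike periods, are theta function solutions (Theorem~\ref{thm:cauchy}).

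The proofs use no algebraic curves, but several ideas are borrowed. Formula \eqref{eq:KP-weights} is a form of the tropical Fock formula (cf.\ \cite{Ge}), in a gauge suggested by the differentials of \cite{BCT}. Optimal flows on planar graphs are a known source of tropical Pl\"ucker relations \cite{DKK,Mu,Na}, and tropical Fay identities go back to \cite{IT1,II}. Our divisors are the break divisors of \cite{MZ,ABKS}. Heaviest perfect matchings were related to smooth tropical curves in \cite{BB}.

Section~\ref{sec:dimers} introduces the equation and the dimer systems. In Section~\ref{sec:theta} we write theta functions as optimal flows and use them to define the inverse transform. Section~\ref{sec:sov} parametrises the spectral data by points of the plane, and Section~\ref{sec:cons} identifies the conserved quantities. The spectral transform is established in Section~\ref{sec:main}. In Section~\ref{sec:cauchy} we apply it to udKP and to coloured box and ball systems over $\R$, and we work out an example. Two technical lemmas are proved in the appendices.

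\section{The ultradiscrete KP equation and dimers}\label{sec:dimers}

For an integer vector $k$ we write $|k|$ for the sum of its entries. Unit vectors are denoted $\e_1,\e_2,\dots$, and $\mathbf 1_{a>a'}$ is $1$ if $a>a'$ and $0$ otherwise.

\subsection{Ultradiscrete KP}

The udKP equation, for a real function $T$ on $\mathcal L=\{k\in\Z^4:|k|=0\}$, is
\begin{multline}\label{eq:udKP}
T(k+\e_1+\e_3)+T(k+\e_2+\e_4)\\
=\max\big(T(k+\e_1+\e_2)+T(k+\e_3+\e_4),\ T(k+\e_1+\e_4)+T(k+\e_2+\e_3)\big),
\end{multline}
where $|k|=-2$. In the coordinates $t=k_1+k_3$, $i=k_1+k_4$, $j=k_1+k_2$ the lattice $\mathcal L$ consists of the points with $t+i+j$ even, and the equation reads
\[
T^{t+1}_{i,j}+T^{t-1}_{i,j}=\max\big(T^t_{i,j+1}+T^t_{i,j-1},\ T^t_{i+1,j}+T^t_{i-1,j}\big).
\]
Constants added to the two terms on the right can be absorbed by adding a quadratic form to $T$. The bilinear udKdV equation of \cite{NGW} is therefore a reduction of \eqref{eq:udKP}. The equation is invariant under the gauge transformations $T\mapsto T+\sum_s\varphi_s(k_s)$, for arbitrary functions $\varphi_s$, and so is the field
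\begin{equation}\label{eq:U}
U^t_{i,j}=T^t_{i+1,j}+T^t_{i-1,j}-T^t_{i,j+1}-T^t_{i,j-1}.
\end{equation}

\subsection{Dimers on a torus}

Let $G$ be a finite bipartite graph without leaves on an oriented torus, whose faces are discs, and let $\widetilde G$ be its lift to the plane. Edges are oriented from white to black. A \emph{state} is a class $K\in H^1(G,\R)$. Equivalently, it is a set of real edge weights modulo the gauge transformations $K(wb)\mapsto K(wb)+\beta(w)+\beta(b)$.

A cycle $Z$ on $G$ has a weight $K(Z)$ and a homology class $[Z]\in\Z^2$. We identify a point $P\in\R^2$ with the state $Z\mapsto\ip{[Z]}{P}$. The \emph{height function} of $Z$ is the function on the faces of $\widetilde G$ which, when an edge is crossed from left to right, increases by the coefficient of that edge in $Z$. Translation by $m\in\Z^2$ increases it by $\det(m,[Z])$.

A \emph{zigzag} is a closed path which turns maximally left at black vertices and maximally right at white ones. Every corner of $G$ is used by one zigzag, and every edge is traversed once in each direction. The classes $v_1,\dots,v_n$ of the zigzags thus add up to zero.

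\begin{defn}
$G$ is \emph{minimal} if all $v_a$ are primitive and if, at each vertex, the zigzags through the corners have distinct classes, whose directions occur in the same cyclic order as the corners.
\end{defn}

This is the proper ordering condition of \cite{Gu}. It holds for the minimal graphs of \cite{GK} (see \cite{IU}), and we assume it from now on. Taken in anticlockwise order, the $v_a$ form the boundary of a convex lattice polygon $N$, and every such polygon occurs \cite{GK,Gu}. We put a corner of $N$ at the origin and number the zigzags so that the boundary points are $p_a=v_1+\dots+v_a$. Parallel zigzags may be numbered in any order. Let $\A=N\cap\Z^2$, and let $g$ be the number of interior points.

Throughout, an edge $\eps$ has ends $w$ and $b$, left face $F$ and right face $F'$. It has \emph{type} $(a,a')$ if $a$ traverses it from $w$ to $b$ and $a'$ from $b$ to $w$. At both of its ends, $a'$ is then the anticlockwise successor of $a$. Hence the edges with $a>a'$ form a perfect matching $M_0$. The conserved quantities of the ultradiscrete dimer system are the \emph{Casimirs} $K(a)$ and the numbers
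\[
h^K(p)=\max\{K(M-M_0): M\text{ a perfect matching with }[M-M_0]=p\},\qquad p\in\A .
\]
These are the ultradiscrete limits of the Casimirs and Hamiltonians of \cite{GK}.

Fix a corner of $\widetilde G$ with black vertex $b_0$, face $F_0$ and zigzag $a_0$. Let $x_a$ be the height function of the zigzag $a$ which vanishes at $F_0$. The vector $x(F)\in\Z^n$ is Fock's discrete Abel map. It satisfies $|x(F)|=0$ and extends to the vertices by
\begin{equation}\label{eq:abel}
x(b)=x(F)+\e_a=x(F')+\e_{a'},\qquad x(w)=x(F')-\e_a=x(F)-\e_{a'}.
\end{equation}
Translation by $m$ adds to $x$ the vector $\gamma(m)$ with entries $\det(m,v_a)$.

\begin{lem}\label{lem:dim}
$N$ has positive area, and $\dim H^1(G,\R)=2g+n-1$.
\end{lem}
\begin{proof}
Follow $x_{a'}$ once along the zigzag $a$. By \eqref{eq:abel}, $\det(v_a,v_{a'})$ is the number of edges of type $(a,a')$ minus the number of type $(a',a)$. Since the edges with $a>a'$ form a perfect matching,
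\[
2\operatorname{Area}(N)=\sum_{a<a'}\det(v_a,v_{a'})=\#\text{edges}-\#\text{vertices}=\#\text{faces}>0.
\]
Thus $\dim H^1(G,\R)=2\operatorname{Area}(N)+1$, which is $2g+n-1$ by Pick's formula.
\end{proof}

\begin{lem}\label{lem:gauge}
Let $\delta$ and $\varphi$ be functions on the faces and the vertices of $\widetilde G$, with values in an abelian group, such that $\delta(F)+\delta(F')=\varphi(b)+\varphi(w)$ for every edge. Then there is a constant $c_\alpha$ for each lifted zigzag $\alpha$ such that $\delta(F')-\delta(F)=c_\alpha-c_{\alpha'}$ for every edge of type $(\alpha,\alpha')$. It is given by $c_\alpha=\varphi(b)-\delta(F)$.
\end{lem}
\begin{proof}
Attach $\varphi(b)-\delta(F)$ to a black corner $(b,F)$ and $\delta(F')-\varphi(w)$ to a white corner $(w,F')$. The hypothesis says that this quantity is constant along each zigzag. Now compare the two corners $(b,F)$ and $(b,F')$.
\end{proof}

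\section{Theta functions and the inverse transform}\label{sec:theta}

\subsection{Optimal flows}

A \emph{network} is a finite connected graph with edge lengths $\ell_e\ge0$ and a \emph{phase} $z$. A phase is a real function on oriented edges such that $z_e+z_{\bar e}=\ell_e$, where $\bar e$ is the reverse of $e$, and such that $z_e=0$ if $\ell_e=0$. The difference of two phases is a $1$-cochain. A \emph{flow} is an integer $1$-chain $f$, with boundary $\partial f=\sum f_e([\text{head of }e]-[\text{tail of }e])$, and a \emph{cycle} is a flow without boundary. For an integer combination $y$ of vertices, of degree zero, put
\[
W(f)=-\sum_e\Big(z_ef_e+\tfrac12\ell_ef_e(f_e-1)\Big),\qquad \Theta(y)=\max_{\partial f=y}W(f).
\]
Each edge is counted once, and its orientation does not matter. We are maximising a quadratic polynomial over a coset of the lattice of cycles, so $\Theta$ is the tropical Riemann theta function of \cite{MZ} up to elementary terms.

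Contracting an edge of length zero does not change $\Theta$. Nor does subdividing an edge and sharing out $\ell_e$ and $z_e$. We always share them in the same proportion, and may then treat any point of an edge as a vertex. For a function $\varphi$ on the vertices and a flow $\rho$, direct substitution gives
\begin{equation}\label{eq:shift}
\Theta_{z+d\varphi}(y)=\Theta_z(y)-\ip{\varphi}{y},\qquad
\Theta_z(y+\partial\rho)=\Theta_{z+\ell\rho}(y)+W_z(\rho),
\end{equation}
where $(\ell\rho)_e=\ell_e\rho_e$.

Each summand of $W$ is concave, and this has two consequences. Say that $\rho$ \emph{conforms} to $f$ if every $\rho_e$ lies between $0$ and $f_e$. Every flow is a sum of simple paths and cycles which conform to it, the paths running from the negative part of its boundary to the positive part. If $\rho$ conforms to $f'-f$, then
\begin{equation}\label{eq:exchange}
W(f+\rho)+W(f'-\rho)\ge W(f)+W(f').
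\end{equation}
Next, suppose that the network lies in a disc and is joined to the boundary circle by some \emph{legs}, which do not contribute to $W$. An integer function $u$ on the faces defines a flow $\nabla u=u(\text{left})-u(\text{right})$. Its boundary is the sum of the feet of the legs, each multiplied by the anticlockwise jump of $u$ across that leg. For any flow $f$,
\begin{equation}\label{eq:super}
W\big(f+\nabla\max(u,u')\big)+W\big(f+\nabla\min(u,u')\big)\ge W(f+\nabla u)+W(f+\nabla u').
\end{equation}

\begin{lem}\label{lem:fay}
Let $y$ have degree $-2$, let $P_1,\dots,P_4$ be vertices, not necessarily distinct, and put $\Theta_{ij}=\Theta(y+[P_i]+[P_j])$.
\begin{enumerate}
\item $\Theta_{13}+\Theta_{24}\le\max(\Theta_{12}+\Theta_{34},\ \Theta_{14}+\Theta_{23})$.
\item Equality holds if the network lies in a disc and $P_1,\dots,P_4$ are the feet of four legs in cyclic order.
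\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $f$ and $f'$ be optimal for $\Theta_{13}$ and $\Theta_{24}$. There is a path $\rho$ from $P_1$ to $P_2$ or $P_4$, possibly without edges, which conforms to $f'-f$. Apply \eqref{eq:exchange}.

(ii) Erase all other legs and fix $f$ with $\partial f=y+[P_3]+[P_4]$. The flows which compete for $\Theta_{ij}$ are the $f+\nabla u$ in which $u$ takes prescribed values on the four outer faces $(12)$, $(23)$, $(34)$, $(41)$. These values can be taken to be
\[
(1,2,1,0)\text{ for }\Theta_{12},\quad(1,1,1,1)\text{ for }\Theta_{34},\quad(1,2,1,1)\text{ for }\Theta_{24},\quad(1,1,1,0)\text{ for }\Theta_{13}.
\]
The last two are the maximum and minimum of the first two. So \eqref{eq:super} gives $\Theta_{13}+\Theta_{24}\ge\Theta_{12}+\Theta_{34}$. A cyclic relabelling gives the other inequality.
\end{proof}

\subsection{Spectral data}

Let $h:\A\to\R$, with $h(0)=0$. Put
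\[
H(P)=\max_{p\in\A}\big(h(p)+\ip pP\big),\qquad R_p=\{P\in\R^2:h(p)+\ip pP=H(P)\}.
\]
We call $h$ \emph{concave} if it extends to a concave function on $N$ or, equivalently, if no $R_p$ is empty. The tropical curve of $h$ is the locus where $H$ is not differentiable. It is dual to the subdivision of $N$ into the domains of linearity of the concave envelope of $h$. An edge of the curve has \emph{multiplicity} $\mu$ if the dual segment has lattice length $\mu$.

For concave $h$, let $\Gamma_h$ be the bounded part of the curve, with every edge of multiplicity $\mu$ replaced by $\mu$ parallel copies. Each copy is dual to a primitive segment $pq$. Its length is defined by $\text{head}-\text{tail}=\ell_ed_e$, where $d_e\in\Z^2$ is primitive. In the same way the unbounded edges give $n$ legs, one for each primitive boundary segment of $N$.

\begin{defn}
An \emph{action} is a pair $(C,h)$, with $C\in\R^n$ and $h$ concave, such that the anticlockwise increments of $h$ along each side of $N$ are the numbers $C_a$ of that side in weakly decreasing order.

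Two phases on $\Gamma_h$ are \emph{equivalent} if they are related by adding coboundaries $d\varphi$, by adding cochains $\ell\kappa$ with $\kappa$ a cycle, and by permuting parallel copies of edges. A \emph{spectral datum} $(C,h,[z])$ is an action together with an equivalence class of phases.
\end{defn}

Through $z\mapsto z-\ell/2$, the classes of phases form the space
\[
J(\Gamma_h)/S_h,\qquad\text{where}\quad J(\Gamma_h)=H^1(\Gamma_h,\R)/\ell H_1(\Gamma_h,\Z),\quad S_h=\prod_e S_{\mu_e}.
\]
Here $J(\Gamma_h)$ is the tropical Jacobian, and the product of symmetric groups runs over the bounded edges of the plane curve.

Given an action, we number parallel zigzags so that $h(p_a)-h(p_{a-1})=C_a$. The foot $V_a\in\R^2$ of the corresponding leg does not depend on how ties are broken, and
\begin{equation}\label{eq:foot}
C_a+\ip{v_a}{V_a}=0 .
\end{equation}

\subsection{From spectral data to states}

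For $x\in\Z^n$ write $x\cdot V=\sum_ax_a[V_a]$, and for a point $P$ of $\Gamma_h$ define
\[
\Psi(x,P)=\Theta\big(x\cdot V-|x|\,[P]\big).
\]
If $|x|=0$ this does not depend on $P$, and we denote it by $T(x)$. We abbreviate $T(x(F))$ to $T(F)$, $\Psi(x(b),P)$ to $\Psi(b,P)$, and so on.

For $m\in\Z^2$, the function $p\mapsto\det(m,p)$ on the faces defines the flow $f^m_e=\ip m{d_e}$, with boundary $\gamma(m)\cdot V$. If $\partial f=x\cdot V-|x|[P]$, then $\sum_e\ell_ef_ed_e=\sum_ax_aV_a-|x|P$ in $\R^2$. Therefore
\begin{equation}\label{eq:quasi}
W(f+f^m)-W(f)=\Psi(x+\gamma(m),P)-\Psi(x,P)=W(f^m)-\sum_ax_a\ip m{V_a}+|x|\ip mP .
\end{equation}
We give the edges of $\widetilde G$ the weights
\begin{equation}\label{eq:KP-weights}
K^P(\eps)=\Psi(b,P)+\Psi(w,P)-T(F)-T(F').
\end{equation}

\begin{prop}\label{prop:inverse}
The weights $K^P$ are periodic. The state
\begin{equation}\label{eq:K}
K=[K^P]-P
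\end{equation}
does not depend on $P$, is determined by the spectral datum, and has Casimirs $K(a)=C_a$.
\end{prop}
\begin{proof}
By \eqref{eq:abel}, $x(b)+x(w)=x(F)+x(F')$. Periodicity therefore follows from \eqref{eq:quasi}. The difference $K^P-K^{P'}$ is the coboundary, on $\widetilde G$, of the function $\pm(\Psi(\cdot,P)-\Psi(\cdot,P'))$, with the upper sign at black vertices. Under translation by $m$ this function increases by $\ip m{P-P'}$, so $[K^P]-[K^{P'}]=P-P'$. Taking $P$ to be a vertex, we see from \eqref{eq:shift} that equivalent phases give the same $K^P$.

If $\eps$ lies on the zigzag $a$, then $x(b)-\e_a$ and $x(w)+\e_a$ are the labels of the two faces beside $\eps$. Hence $K^{V_a}(\eps)=0$, and $K(a)=-\ip{v_a}{V_a}=C_a$ by \eqref{eq:foot}.
\end{proof}

\section{Separation of variables}\label{sec:sov}

The dimension of $J(\Gamma_h)$ and the group $S_h$ both vary with $h$. Nevertheless, we shall parametrise all spectral data by the single space
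\[
\D=\{C\in\R^n:\textstyle\sum_aC_a=0\}\times\Sym^g(\R^2).
\]
Unordered $g$-tuples of complex numbers are the roots of monic polynomials of degree $g$, so $\D$ is homeomorphic to $\R^{2g+n-1}$.

Call a point of a real vector space with a given lattice \emph{generic} if its coordinates are linearly independent over $\mathbb Q$. A generic concave $h$ induces a triangulation $\Delta$ of $N$ which uses all lattice points. The functions whose interpolation on $\Delta$ is concave form a closed cone, and these finitely many cones cover all concave $h$. Let $\Gamma_\Delta$ be the graph dual to $\Delta$. On the cone of $\Delta$, the positions of its vertices and the lengths of its edges are integer linear forms in $h$, since all triangles have area $\frac12$. Contracting the edges of length zero gives $\Gamma_h$. We call $V_{a_0}$ the \emph{root}.

\begin{defn}
Choose $\Delta$, a numbering of the parallel zigzags, and a spanning tree $\tau$ of $\Gamma_\Delta$. Orient $\tau$ towards the root, and the other $g$ edges arbitrarily. The corresponding \emph{chart} is the set of $(h,z)$ such that $h$ lies in the cone of $\Delta$ and
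\[
z_e=0\quad(e\in\tau),\qquad 0\le z_e\le\ell_e\quad(e\notin\tau).
\]
It is a polyhedral cone of dimension $2g+n-1$, with coordinates $h(p)$, $p\ne0$, and $z_e$, $e\notin\tau$. For a point of the chart we put
\[
P_e=(\text{tail of }e)+z_ed_e,\qquad D=\sum_{e\notin\tau}[P_e]\in\Sym^g(\R^2).
\]
\end{defn}

On a smooth curve, $D$ is a break divisor. Parts (iii) and (iv) of the next lemma are a variant of the tropical Cramer rule \cite{RST}.

\begin{lem}\label{lem:charts}
\begin{enumerate}
\item Every spectral datum comes from a point of some chart.
\item On a chart, the map $(h,z)\mapsto(C,(P_e)_{e\notin\tau})$ is linear and unimodular.
\item Every $(C,D)\in\D$ comes from a point of some chart.
\item Two chart points with the same $(C,D)$ give the same spectral datum.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $\Delta$ and extend $z$ by zero to $\Gamma_\Delta$. Replace $z$ by $z+\ell\kappa$, where the cycle $\kappa$ maximises $W$. Then $W\le0$ on all cycles, so $z$ has nonnegative sum along every closed walk. Let $\varphi(V)$ be the least sum of $z$ along a walk from $V$ to the root. The phase $z+d\varphi$ is nonnegative on all oriented edges and vanishes on a spanning tree directed towards the root. In particular it still vanishes on the edges of length zero, so $\varphi$ is a function on $\Gamma_h$.

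(ii) The map is linear with integer coefficients. By planar duality, the segments $pq$ dual to the edges $e\notin\tau$ form a forest which joins each interior point to the boundary by a unique path. As $P_e\in R_p\cap R_q$, we have
\begin{equation}\label{eq:forest}
h(p)-h(q)=\ip{q-p}{P_e}.
\end{equation}
Together with $C$, this expresses $h$ by integer linear forms in the $P_e$. The same then holds for $z$, because $d_e$ is primitive.

(iii) The images of the charts are closed and finite in number, so we may suppose $(C,D)$ generic. The boundary values of $h$ are fixed by $C$. Consider those extensions to $\A$ for which there is a bijection $p\mapsto P_p$, from the interior points to the points of $D$, with $P_p\in R_p$.

Such extensions exist. Choose the bijection which maximises $\sum\ip p{P_p}$. Linear programming duality for the assignment problem gives numbers with $h(p)+\ip p{P_p}\ge h(q)+\ip q{P_p}$ for all interior $p,q$, and it suffices to add a large constant to them. The set of extensions is closed and bounded below, so we can take one which minimises $\sum h(p)$.

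Draw an arrow from an interior point $p$ to $q\ne p$ if $P_p\in R_q$. The boundary can be reached from every interior point, for otherwise $h$ could be lowered slightly on the set of points from which it cannot. Hence we can select one arrow $p\to q$ for each interior $p$ so as to form a forest rooted at the boundary.

No $R_p$ is empty: for boundary points this holds because $h$ is concave along each side. So $h$ is concave. The relations \eqref{eq:forest} hold along the forest, with $P_p$ in place of $P_e$, and they show that $h$ is generic. It therefore induces a triangulation $\Delta$. Each selected arrow is an edge of $\Delta$, and $P_p$ lies on the dual edge. The remaining edges of $\Gamma_\Delta$ form the required spanning tree.

(iv) Let the two points be $(h,z)$ and $(h',z')$. Suppose that $h-h'$ has a negative minimum $-\delta$, attained on the set $S$. This set consists of interior points. If $P\in R_p(h)\cap R_q(h')$ and $p\in S$, then
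\[
h(q)+\ip qP\le h(p)+\ip pP=h'(p)+\ip pP-\delta\le h'(q)+\ip qP-\delta ,
\]
so $q\in S$. The first forest shows that at least $\#S$ points of $D$ lie in $\bigcup_{p\in S}R_p(h)$. The second forest thus has at least $\#S$ edges with both ends in $S$, which is impossible. By symmetry, $h=h'$.

Each vertex other than the root is the tail of exactly one tree edge. Hence, as divisors in the plane,
\begin{equation}\label{eq:D}
D=\sum_{e\in\Gamma_\Delta}[P_e]-\sum_{V\in\Gamma_\Delta}[V]+[V_{a_0}].
\end{equation}
In a domain of linearity of $h$, the number of inner edges of $\Delta$ minus the number of triangles does not depend on $\Delta$. So $\sum_{e\in\Gamma_h}[P_e]=\sum_{e\in\Gamma_h}[P'_e]$. After permuting parallel copies we may assume that $P_e=P_e'$ whenever one of these points is interior to $e$. Then $z-z'=\ell\kappa$ with $\kappa_e\in\{0,\pm1\}$, and $\partial\kappa=\sum([P_e]-[P_e'])=0$.
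\end{proof}

We thus have a surjection from $\D$ onto the set of spectral data. Composing it with \eqref{eq:K} gives a map
\[
\Phi:\D\longrightarrow H^1(G,\R),
\]
which commutes with multiplication by positive numbers.

On a chart, each summand of $W$ decreases weakly as $f_e$ moves away from zero. Hence $\Theta(y)$ is a maximum over the finitely many flows with boundary $y$ to which no nonzero cycle conforms. We can therefore cut each chart into finitely many rational polyhedral cones of full dimension, called \emph{cells}, on each of which there are fixed flows $f(F)$, $f(b)$, $f(w)$ that are optimal for $T(F)$, $\Psi(b,V_{a_0})$, $\Psi(w,V_{a_0})$. By \eqref{eq:quasi} we may require that translation by $m$ adds $f^m$ to each of them. On a cell, $\Phi$ is the restriction of a linear map with integer coefficients,
\begin{equation}\label{eq:lin}
\Plin(h,z)=\big[\,W(f(b))+W(f(w))-W(f(F))-W(f(F'))\,\big]-V_{a_0}.
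\end{equation}
In particular $\Phi$ is continuous.

\begin{rem}\label{rem:anyflows}
The optimality of $f(b)$ and $f(w)$ plays no part in \eqref{eq:lin}. By \eqref{eq:quasi}, other flows with the same boundaries and the same behaviour under translation change the weights only by a periodic gauge transformation.
\end{rem}

\section{The conserved quantities}\label{sec:cons}

We now show that the state \eqref{eq:K} has the curve we started from as its spectral curve. Fix a generic point of a chart. All lengths are then positive. Optimal flows are unique, since two flows with the same boundary differ on some edge outside $\tau$.

The faces of $\Gamma_h$, drawn in a disc with its legs, are indexed by $\A$. Write $f(F)=\nabla u(F,\cdot)$, with boundary values $u(F,p_a)=x_1(F)+\dots+x_a(F)$. Then $u(F_0,\cdot)=0$ and
\begin{equation}\label{eq:u}
u(F+m,p)=u(F,p)+\det(m,p).
\end{equation}
For fixed $F$, this function describes a flow on the curve. The key observation is that for fixed $p$ it describes a perfect matching of $G$. For an edge $\eps$ of type $(a,a')$ put
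\[
\chi_\eps(p)=u(F',p)-u(F,p)+\mathbf 1_{a>a'} .
\]

\begin{lem}\label{lem:match}
\begin{enumerate}
\item For each $p\in\A$, the function $\eps\mapsto\chi_\eps(p)$ is the indicator of a perfect matching $M_p$ of $G$. The cycle $M_p-M_0$ has height function $u(\cdot,p)$ and class $p$.
\item $[M-M_0]\in N$ for every perfect matching $M$ (cf.\ \cite{GK}).
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $x(F')-x(F)=\e_a-\e_{a'}$, the function $u'=u(F',\cdot)+\mathbf 1_{a>a'}$ is at least $u=u(F,\cdot)$ on the boundary of $N$. So $\max(u,u')$ has the boundary values of $u'$, and $\min(u,u')$ has those of $u$. By \eqref{eq:super} both are optimal, and by uniqueness $u'\ge u$ everywhere. Thus the $\chi_\eps(p)$ are nonnegative integers. Their sum over the edges at any vertex telescopes to $1$. Periodicity and the class follow from \eqref{eq:u}.

(ii) Follow the height function of $M-M_0$ along the left side of the zigzag $a$. The edges crossed are those which leave $a$ at its white vertices, and they are all crossed in the same sense. So, up to a sign and a constant, $\det(v_a,[M-M_0])$ is the number of white vertices of $a$ that $M$ matches by an edge not on $a$. This number is zero for $M_{p_a}$. All classes therefore lie on one side of the line through $p_{a-1}$ and $p_a$, and by (i) this is the side containing $N$.
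\end{proof}

The following lemma says that $\Psi(\cdot,P)$ is a max-plus eigenfunction and tells us where the maximum is attained. Its proof is deferred to Appendix~\ref{ap:eigen}.

\begin{lem}\label{lem:eigen}
Let $P$ be a point of $\Gamma_h$ on the boundary of $R_p$.
\begin{enumerate}
\item At each white vertex, the largest value of $K^P$ on the incident edges is attained on the edge of $M_p$ and on at least one other edge.
\item If $P$ lies on the edge dual to $pq$, then $K^P=0$ on $M_p\setminus M_q$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:cons}
For every spectral datum $(C,h,[z])$, the state \eqref{eq:K} satisfies $h^K=h$. On every cell, $\Plin(h,z)(M_p-M_0)=h(p)$ identically in $(h,z)$.
\end{thm}
\begin{proof}
Consider first a generic point of a cell, and let $P$ be the vertex of $\Gamma_h$ dual to a triangle of $\Delta$. By Lemma~\ref{lem:eigen}(i), for each corner $p$ of this triangle, $M_p$ is a heaviest perfect matching for $[K^P]=K+P$. Hence $h^K(p)=K(M_p-M_0)$, and $h^K(p)+\ip pP$ takes the same value at the three corners. So does $h(p)+\ip pP$. Thus $h^K-h$ is constant on every triangle, and it vanishes at the origin.

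The matchings $M_p$ depend only on the cell, and generic points are dense. Both statements now follow by continuity and Lemma~\ref{lem:charts}(i).
\end{proof}

\section{The spectral transform}\label{sec:main}

\subsection{Bijectivity}

We know that a state remembers the action. The next lemma will show that it also remembers the phase.

\begin{lem}\label{lem:rigid}
Fix a cell, and let $\zeta$ be a $1$-cochain on $\Gamma_\Delta$ with values in $\R$ or $\R/\Z$. Suppose that there is a periodic function $\beta$ such that, for all edges of $\widetilde G$,
\[
\ip{\zeta}{f(b)+f(w)-f(F)-f(F')}=\beta(b)+\beta(w).
\]
Then $\zeta$ vanishes on all cycles.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:gauge} with $\delta=\ip\zeta{f(\cdot)}$ on the faces and $\varphi=\ip\zeta{f(\cdot)}-\beta$ on the vertices. Translation by $m$ increases both functions by $\ip\zeta{f^m}$, so all lifts of a zigzag $a$ have the same constant $c_a$. Thus $\delta$ is a height function of $\sum_ac_a\,a$.

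On the other hand, let $\zeta_p$ be the sum of $\zeta$ over the bounded edges of the face $p$, taken anticlockwise. Then $\delta=\sum_p\zeta_p\,u(\cdot,p)$. By Lemma~\ref{lem:match}(i),
\begin{equation}\label{eq:relation}
\sum_{p\in\A}\zeta_p\,(M_p-M_0)=\sum_ac_a\,a .
\end{equation}
Let $q$ be an interior point, and let $K_q$ be the value of $\Plin$ when $h$ is the indicator of $q$ and $z=0$. This is an integer class. By Theorem~\ref{thm:cons} and Proposition~\ref{prop:inverse}, it takes the value $1$ on $M_q-M_0$ and vanishes on the other $M_p-M_0$ and on all zigzags. Pairing it with \eqref{eq:relation} gives $\zeta_q=0$. The boundaries of the interior faces generate all cycles.
\end{proof}

\begin{thm}\label{thm:main}
For every minimal graph $G$, the map
\[
\Phi:\{C\in\R^n:\textstyle\sum_aC_a=0\}\times\Sym^g(\R^2)\longrightarrow H^1(G,\R)
\]
is a homeomorphism, and it is linear and unimodular on each cell. Every real state is obtained by \eqref{eq:K} from exactly one spectral datum.
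\end{thm}
\begin{proof}
\emph{Step 1: $\Plin$ is unimodular.} By Lemma~\ref{lem:dim} it is given by a square integer matrix. It is enough to show that a real vector $(h,z)$ is integral whenever $\Plin(h,z)$ is. By Theorem~\ref{thm:cons}, $h$ is integral, and hence so is $\Plin(0,z)$. For $h=0$ all lengths vanish and $W(f)=-\ip zf$, where $z$ is a cochain which vanishes on $\tau$. Lemma~\ref{lem:rigid}, with values in $\R/\Z$, shows that $z$ is integral on all cycles. So every $z_e$ is an integer.

It follows that the fibres of $\Phi$ are finite. It also follows that a point is generic if and only if its image is. A generic point is interior to a cell and its $g$ points $P_e$ are distinct, so $\Phi$ is a local homeomorphism there.

\emph{Step 2: a generic state $K$ has at most one preimage.} Let $(h,z)$ and $(h',z')$ be chart points which give $K$. Both are generic. They have the same action, by Proposition~\ref{prop:inverse} and Theorem~\ref{thm:cons}, and hence the same graph $\Gamma_h$ and the same feet $V_a$.

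Distinct matchings have distinct weights under $K$. Since $M_p$ is a heaviest matching in its class, it is the same for both points. As $u(F_0,\cdot)=0$, the functions $u$ agree, and so do the flows $f(F)$. By Remark~\ref{rem:anyflows} we may use the same $f(b)$ and $f(w)$ in \eqref{eq:lin} for both points. Subtracting the two expressions and applying Lemma~\ref{lem:rigid}, we find $z-z'=d\varphi$. For both phases, the least sum along a walk from any vertex to the root is zero. Hence $\varphi$ is constant and $z=z'$. By \eqref{eq:D}, $D=D'$.

\emph{Step 3: $\Phi$ is open.} Identify $\D$ with $\R^{2g+n-1}$. Let $\xi\in\D$, and let $O$ be a small open ball about $\xi$ whose closure contains no other point of the fibre of $\xi$. Let $B$ be a ball about $\Phi(\xi)$ which does not meet $\Phi(\partial O)$. The Brouwer degree of $\Phi$ on $O$ is the same over all points of $B$. Choose a generic $\xi'\in O$ with $\Phi(\xi')\in B$. By Steps 1 and 2 it is the only preimage of $\Phi(\xi')$, and $\Phi$ is a local homeomorphism there. So the degree is $\pm1$, and $B\subset\Phi(O)$.

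\emph{Step 4: $\Phi$ is bijective.} Suppose that two points have the same image, and take disjoint open neighbourhoods of them. By Step 3 their images meet in a nonempty open set. This set contains a generic state, which contradicts Step 2. So $\Phi$ is injective. Its image is open, contains the origin and is invariant under positive scaling, so it is the whole of $H^1(G,\R)$. A continuous open bijection is a homeomorphism.

Finally, $\Phi$ factors through a surjection onto the set of spectral data. Both factors are therefore bijections.
\end{proof}

\subsection{Level sets}

\begin{cor}\label{cor:level}
The values taken by the conserved quantities are exactly the actions $(C,h)$. The level set of any action is homeomorphic, through \eqref{eq:K}, to $J(\Gamma_h)/S_h$.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:cons} and~\ref{thm:main}, formula \eqref{eq:K} is a bijection from $J(\Gamma_h)/S_h$ onto the level set. It is continuous, and its domain is compact.
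\end{proof}

A smooth curve thus gives a $g$-dimensional torus. A lattice point inside a domain of linearity of $h$ removes one dimension. A multiple edge removes none, but folds the torus.

\begin{cor}\label{cor:count}
$\Phi$ maps the pairs $(C,D)$ with $C\in\Z^n$ and $D\in\Sym^g(\Z^2)$ bijectively onto $H^1(G,\Z)$. The number of integer states with a given integer action is
\begin{equation}\label{eq:count}
\prod_e\binom{\ell_e+\mu_e-1}{\mu_e-1}\ \sum_\tau\ \prod_{e\notin\tau}\frac{\ell_e}{\mu_e},
\end{equation}
where $e$ runs over the bounded edges of the plane curve and $\tau$ over the spanning trees of the graph they form.
\end{cor}
\begin{proof}
The first statement follows from unimodularity. Every integer phase gives an integer state, and every integer state comes from an integer point of a chart. So we have to count classes of integer phases.

Consider $\mu$ parallel edges of length $\ell$. Permutations, and cycles within this bundle, bring its phases to a unique normal form $z_1\le\dots\le z_\mu\le z_1+\ell$. There are $\binom{\ell+\mu-1}{\mu-1}$ choices for the differences $z_i-z_1$. For each of them, $Z=\sum z_i$ runs once through a residue class modulo $\mu$. The number of normal forms with given sums $(Z_e)$ is therefore periodic in $(Z_e)$, with mean $\prod_e\mu_e^{-1}\binom{\ell_e+\mu_e-1}{\mu_e-1}$.

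What remains of the equivalence is an action of the integer coboundaries $d\varphi$ and the cycles $\kappa$ of the plane curve. It translates $Z_e$ by $\mu_e(d\varphi)_e+\ell_e\kappa_e$. The determinant of this map is
\[
\pm\sum_\tau\prod_{e\in\tau}\mu_e\prod_{e\notin\tau}\ell_e .
\]
This is Laplace's expansion: the nonzero maximal minors of the two lattices are $\pm1$, they correspond to spanning trees and their complements, and the terms have a common sign because the lattices are orthogonal. The action is thus free, and the number of orbits is the absolute value of the determinant times the mean.
\end{proof}

\begin{rem}
Suppose that the curve has a single loop, made of one edge of length $\ell$ and multiplicity $\mu$ and of simple edges of total length $2k$, and that it has no other multiple bounded edge. Then \eqref{eq:count} equals $\frac L\mu\binom{\ell+\mu-1}{\mu-1}$ with $L=\ell+2k\mu$. This is the Bethe ansatz count of periodic box and ball states with $L$ boxes and $\mu$ solitons of mass $k$ \cite{KTT}.
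\end{rem}

\subsection{The direct problem}

The action of a state is given by its conserved quantities. We now compute $D$. Fix weights representing $K$ and a lift of each vertex of $G$, including $b_0$. If $\eps$ lifts to an edge from $w$ to $b+m_\eps$, then $K+P$ is represented by the weights $K(\eps)+\ip{m_\eps}P$. For these weights, let
\[
Q_w(P)=\text{the largest weight of a perfect matching of }G\setminus\{b_0,w\}.
\]
This is a max-plus cofactor of the Kasteleyn matrix. The divisor of \cite{KO} consists of the common zeros of the classical cofactors. Here it consists of split points, much as in \cite{NGW}.

\begin{thm}\label{thm:direct}
Let $K$ be a generic state. For each bounded edge $e$ of the curve of $h^K$, dual to $pq$ say, choose a white vertex $w$ at which the heaviest matchings of classes $p$ and $q$ differ. Then the restriction of $Q_w$ to $e$ changes slope at most once. There are exactly $g$ such split points in all, and they form the divisor $D$ of $\Phi^{-1}(K)$.

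For an arbitrary state $K$, the divisor is the limit of the divisors of any sequence of generic states tending to $K$.
\end{thm}
\begin{proof}
Let $P$ be interior to $e$. By Lemma~\ref{lem:match}(ii) and Theorem~\ref{thm:cons}, the only heaviest matchings for $K+P$ are $M_p$ and $M_q$. Work with the weights $K^P$. At each white vertex choose a second maximal edge, besides that of $M_p$, as Lemma~\ref{lem:eigen}(i) permits.

Starting from $b_0$, follow alternately edges of $M_p$ and chosen edges. This walk eventually runs round a cycle. Switching $M_p$ along the cycle gives another heaviest matching, which must be $M_q$. So the cycle contains $w$. Stop the walk when it first reaches $w$, and switch $M_p$ along the resulting path. We obtain a perfect matching of $G\setminus\{b_0,w\}$ which uses a maximal edge at each white vertex, and is therefore a heaviest one. Its weight is $K^P(M_p)$, because the edge of $M_p$ at $w$ has weight zero by Lemma~\ref{lem:eigen}(ii).

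By \eqref{eq:quasi} and \eqref{eq:KP-weights}, $K^P$ is obtained from $K(\eps)+\ip{m_\eps}P$ by the gauge transformation $\beta=\Psi(\cdot,P)$, up to one that does not depend on $P$. Undoing it, we find that on $e$
\[
Q_w(P)=H(P)+\Psi(w,P)+\Psi(b_0,P)+\text{constant}.
\]
The term $H$ is affine on $e$. Each function $\Psi(x,\cdot)$ is convex on $e$, being a maximum of affine functions. If $b$ is matched to $w$ by $M_p$, then $\Psi(b,P)+\Psi(w,P)$ is constant on $e$ by Lemma~\ref{lem:eigen}(ii). So $\Psi(w,\cdot)$ is affine as well.

Finally $\Psi(b_0,P)=\Theta([V_{a_0}]-[P])$. In a chart all costs are nonnegative, and the root can be reached from every vertex at no cost. If $P$ lies at a fraction $\lambda$ of the way along $e$, it follows that
\[
\Psi(b_0,P)=-\min\big((1-\lambda)z_e,\ \lambda(\ell_e-z_e)\big).
\]
This vanishes for $e\in\tau$. For $e\notin\tau$ we have $0<z_e<\ell_e$, and the slope changes exactly at $P_e$. The last statement is the continuity of $\Phi^{-1}$.
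\end{proof}

\section{Solution to the Cauchy problem}\label{sec:cauchy}

\subsection{The udKP equation}

Let $\Lambda\subset\mathcal L$ be a lattice of rank two which is \emph{spacelike}, in the sense that it lies in a plane $t=\alpha i+\beta j$ with $-1<\alpha,\beta<1$. An \emph{initial surface} is a $\Lambda$-invariant subset of $\mathcal L$ of the form $t=\sigma(i,j)$, where $\sigma$ changes by $\pm1$ between neighbouring points of $\Z^2$. For example, $\sigma(i,j)$ can be the largest integer of the parity of $i+j$ that does not exceed $\alpha i+\beta j$. Arbitrary values of $T$ on such a surface extend uniquely to a solution of \eqref{eq:udKP}. Indeed, the light cone from any point towards the surface contains only finitely many lattice points before it meets the surface.

The following construction is that of Speyer \cite{Sp}. We verify the properties we need in Appendix~\ref{ap:surface}.

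\begin{lem}\label{lem:surface}
The points of an initial surface are the faces of the lift of a minimal graph $G$, with period lattice $\Lambda$, whose polygon is a quadrilateral. The lifted zigzags belonging to its side $s\in\{1,2,3,4\}$ are indexed by $r\in\Z$, and the one with index $r$ has the faces with $k_s\le r$ on its left and those with $k_s>r$ on its right.
\end{lem}

It follows that $x(F)=x(k)$ at the point $k$ of the surface, where $x(k)=\sum_sX_s(k_s)$ and each difference $X_s(r+1)-X_s(r)$ is the unit vector of a zigzag on side $s$. This formula defines $x(k)$ on all of $\mathcal L$.

We call initial data \emph{periodic} if the weights $-T(F)-T(F')$ on $\widetilde G$ are gauge equivalent to $\Lambda$-periodic weights $K$. Equivalently, the alternating sums of the weights round the faces are periodic and add up to zero over a period. This holds whenever $T$ is a periodic function plus a quadratic polynomial. For the flat surface $t\in\{0,1\}$ it says that the fields $U^0$ and $U^1$ of \eqref{eq:U} are periodic and have the same sum. The state $K$ is determined up to the addition of some $P\in\R^2$, which only translates the spectral curve.

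\begin{thm}\label{thm:cauchy}
Let $\Lambda$ be any spacelike lattice, and take any real periodic initial data on an initial surface. Let $\Theta$ be the theta function of the spectral datum of $K$. Then the solution of the udKP equation is
\begin{equation}\label{eq:solution}
T(k)=\Theta\big(x(k)\cdot V\big)+\sum_{s=1}^4\varphi_s(k_s),\qquad k\in\mathcal L,
\end{equation}
for suitable gauge functions $\varphi_s$.

Let $r$ be a common multiple of the lattice lengths of the sides of $N$. Then $2r$ time steps translate the phase by a fixed element of $J(\Gamma_h)$. In particular the field $U$ is bounded and quasi-periodic in $t$, and it is periodic in $t$ if $h$ is rational.
\end{thm}
\begin{proof}
The spectral datum exists by Theorem~\ref{thm:main}. Legs on the four sides of $N$ occur in cyclic order, so $\Theta(x(k)\cdot V)$ solves \eqref{eq:udKP} by Lemma~\ref{lem:fay}(ii). Let $\delta$ be the difference between $T$ and this solution on the initial surface. By \eqref{eq:KP-weights} and \eqref{eq:K}, both functions give weights on $\widetilde G$ which are gauge equivalent to $K$. Hence Lemma~\ref{lem:gauge} applies to $\delta$, and by Lemma~\ref{lem:surface} it gives $\delta=\sum_s\varphi_s(k_s)$. The two sides of \eqref{eq:solution} are now solutions with the same initial data, so they coincide.

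The shift $t\mapsto t+2r$ adds $r(1,-1,1,-1)$ to $k$. It therefore adds a fixed divisor $\partial\rho$ to $x(k)\cdot V$. By \eqref{eq:shift}, its effect on $U$ is that of replacing $z$ by $z+\ell\rho$. Each value of $U$ is a continuous function of the phase on the torus $J(\Gamma_h)$, and $U$ is $\Lambda$-periodic by \eqref{eq:quasi}. If $h$ is rational then so are the lengths, and $\ell\rho$ has finite order in $J(\Gamma_h)$.
\end{proof}

\subsection{Coloured box and ball systems over $\R$}

The udKdV equation and its analogues of higher rank correspond to triangles. Consider $L$ boxes on a circle and $q\ge2$ colours. Box $j\in\Z/L\Z$ holds a real amount $U_{c,j}$, of either sign, of colour $c\in\Z/q\Z$. Its capacity is $\theta_j=\sum_cU_{c,j}$. A carrier of capacity $l$ holds amounts $A_c=\psi_c-\psi_{c+1}$, where $\psi_{c+q}=\psi_c-l$. When it passes a box, the contents change according to
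\begin{equation}\label{eq:R}
\psi'_c=\max_{c\le r<c+q}\big(U_c+\dots+U_r+\psi_r\big),\qquad A'_c=\psi'_c-\psi'_{c+1},\qquad U'=U+A-A'.
\end{equation}
This is the combinatorial $R$-matrix of \cite{HHIKTT}. For $q=2$ it reads
\[
U_1'=\min(\theta-U_1,A_1)+\max(0,U_1+A_1-l),
\]
which for $\theta=1$ and $l\to\infty$ is the udKdV update rule. A \emph{periodic evolution} is a sequence of states $U^t$ in which each step is carried out by a carrier that comes back unchanged after going round the circle.

Let $\widetilde G$ be the honeycomb lattice whose faces, black vertices and white vertices are the points $(k_1,k_2,k_3)\in\Z^3$ with sum $0$, $1$ and $-1$. Its zigzags are the strips between consecutive lines $k_s=\text{constant}$. Label a face by $(c,j)=(k_1,-k_2)$, and take the periods $c\mapsto c+q$ and $j\mapsto j+L$. The quotient $G$ is minimal and $N$ is a triangle. We associate with $U$ the state which has weight $-U_{c,j}$ on the edge between the faces $(c,j)$ and $(c+1,j+1)$, and weight $0$ on all other edges.

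\begin{thm}\label{thm:bbs}
For every real state $U^0$ and every real $l$ there is a periodic evolution starting from $U^0$, given by \eqref{eq:bbsT} and \eqref{eq:bbsU} below. Under it the action is conserved and the phase moves linearly in $t$. In particular, these formulae give the evolution whenever the periodic boundary condition determines it uniquely.
\end{thm}
\begin{proof}
Work in a chart containing the spectral datum of $U^0$. Let $m_0$ be the period $c\mapsto c+q$, and let $a(j)$ be the zigzag between the rows $j$ and $j+1$. The line $\ip{m_0}{P-V_{a(0)}}=l-\theta_0$ is parallel to the legs of side $2$. One of its ends lies in a region $R_p$ with $p$ on that side, and the other end does not lie in $R_p$. So the line contains a point $P$ of the boundary of the face $p$. If $P$ lies on a leg $a$, add the segment from $V_a$ to $P$ to the network, with any phase, and move the foot $V_a$ to $P$. This changes $T(x)$ by a function of $x_a$ only, and \eqref{eq:quasi} remains true. Now draw a new leg, numbered $0$, from $P$ through the face $p$.

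Choose a function $T^0$ on the faces such that, for $t=0$,
\begin{equation}\label{eq:bbsU}
U^t_{c,j}=T^t_{c+1,j+1}-T^t_{c,j+1}-T^t_{c+1,j}+T^t_{c,j}.
\end{equation}
The gauge transformation $\beta(w)=T^0(w+\e_3)$, $\beta(b)=T^0(b-\e_3)$ takes the weights $-T^0(F)-T^0(F')$ to those associated with $U^0$. As in the proof of Theorem~\ref{thm:cauchy}, there are therefore functions $\varphi_s$ such that, for $t=0$,
\begin{equation}\label{eq:bbsT}
T^t_{c,j}=\Theta\big(x(k)\cdot V+t[P]\big)+\sum_{s=1}^3\varphi_s(k_s),\qquad k=(c,-j,j-c-t).
\end{equation}
Use \eqref{eq:bbsT} and \eqref{eq:bbsU} as definitions for all $t$. Put $\psi^t_{c,j}=T^{t+1}_{c,j}-T^t_{c,j}$ and $A^t_{c,j}=\psi^t_{c,j}-\psi^t_{c+1,j}$, so that $U^{t+1}_{c,j}=U^t_{c,j}+A^t_{c,j}-A^t_{c,j+1}$.

By \eqref{eq:quasi}, translation by a period $m$ increases $T$ by a function of the form $\sum_s\omega_s(k_s)-t\ip mP$. Since $U^0$ is periodic, $\omega_3$ is affine. Hence $U^t$ and $A^t$ are periodic for all $t$. Taking $m=m_0$, and writing $\omega_3'$ for the slope of $\omega_3$, we find
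\[
\sum_cU^t_{c,j}=\ip{m_0}{V_{a(j)}}+\omega_3',\qquad \sum_cA^t_{c,j}=\ip{m_0}{P}+\omega_3' .
\]
The first sum does not depend on $t$ and so equals $\theta_j$. The second then equals $l$, by the choice of $P$.

It remains to check \eqref{eq:R}. Fix $t$ and $j$, and put
\[
B_c=T^t_{c,j+1}-T^t_{c,j},\qquad Y_c=\psi^t_{c,j}+B_{c+1},\qquad Z_c=\psi^t_{c,j+1}+B_c .
\]
Then $B_{c+1}-B_c=U^t_{c,j}$, and both $Y$ and $Z$ increase by $\theta_j-l$ when $c$ increases by $q$. The four legs involved have cyclic order $(1,0,2,3)$ or $(1,2,0,3)$, depending only on $j$. Accordingly Lemma~\ref{lem:fay}(ii) gives
\[
Z_c=\max(Z_{c+1},Y_c)\ \text{ for all }c,\qquad\text{or}\qquad Z_{c+1}=\max(Z_c,Y_c)\ \text{ for all }c .
\]
If $\theta_j\ne l$, iteration yields $Z_c=\max_{r\ge c}Y_r$ or $Z_c=\max_{r<c}Y_r$. In either case $Z_c-\max_{c\le r<c+q}Y_r$ does not depend on $c$. The same is true if $\theta_j=l$, because $Z$ is then monotone and periodic, and both terms are constant. This is \eqref{eq:R}, up to a constant in $\psi'$ which does not affect $A'$.

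Finally, all Casimirs of side $3$ vanish, so its legs have a common foot $V_*$ in $\Gamma_h$. Let $\rho$ be a path in $\Gamma_h$ from $V_*$ to $P$, or to the original foot of the leg containing $P$. By \eqref{eq:shift}, $T^t$ is gauge equivalent, for fixed $t$, to the theta function with phase $z+t\ell\rho$. The state of $U^t$ therefore differs from the state with this phase by an element of $\R^2$. That element is zero, because the Casimirs of sides $2$ and $3$ agree.
\end{proof}

We end with an example in which the curve is singular.

\begin{exa}
Solutions of \eqref{eq:udKP} which depend only on $\nu=3t+2j=5k_1+2k_2+3k_3$ satisfy
\begin{equation}\label{eq:example}
T_{\nu+6}+T_\nu=\max\big(T_{\nu+5}+T_{\nu+1},\ 2T_{\nu+3}\big).
\end{equation}
In the basis $(1,-1,-1,1)$, $(0,3,-2,-1)$ of $\Lambda$, the polygon has corners $(0,0)$, $(0,1)$, $(-3,0)$, $(-1,-1)$, and $g=2$. The weights $-T(F)-T(F')$ are periodic, and their Casimirs vanish. Consider the level set $h(-1,0)=2$, $h(-2,0)=1$, for which
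\[
H(X,Y)=\max(0,\ Y,\ -3X,\ -X-Y,\ 2-X,\ 1-2X).
\]
The bounded part of the curve is the quadrilateral with vertices
\[
V_1=(2,0),\quad V_2=(-1,3),\quad V_3=(-1,-2),\quad V_4=(2,-2),
\]
and the edge $V_2V_3$ is double. So $\Gamma_h$ consists of three paths from $V_2$ to $V_3$, of lengths $5$, $5$ and $8$. The group $S_h$ exchanges two generators of the period lattice of $J(\Gamma_h)$, and by Corollary~\ref{cor:level} the level set is a M\"obius band. By \eqref{eq:count} it contains $6\,(\frac52+8)=63$ integer states.

By \eqref{eq:quasi}, the gauge term which makes \eqref{eq:solution} periodic is $k_1^2+\frac12k_2^2+\frac12k_3^2+k_4^2$ plus an affine function. Taking $k=\nu(\e_3-\e_2)$, we obtain
\[
T_\nu=\Theta\big(\nu[V_3]-\nu[V_2]\big)+\nu^2+(\text{an affine function of }\nu).
\]
The costs of successive units of flow along the three paths form arithmetic progressions with differences $5$, $5$ and $8$, and an optimal flow takes the cheapest units first. So the second differences of $T$ are $2$ minus the gaps in the merged progressions. They have period $8+8+5=21$ for every real state on the level set.

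For instance, $2+5\Z$, $3+5\Z$ and $8\Z$ merge to $\dots,-3,-2,0,2,3,7,8,8,12,13,16,17,\dots$, which gives the second differences
\[
1,0,0,1,-2,1,2,-2,1,-1,1,1,-2,1,1,-1,1,-2,2,1,-2,\dots
\]
They agree with the sequence $1,0,0,0,0,1,0,0,2,2,3,3,4,\dots$ obtained by iterating \eqref{eq:example}.
\end{exa}

\section{Conclusions}

For every Newton polygon, the ultradiscrete dimer system has a global spectral transform which is piecewise linear and preserves integer points. Its scattering data are the Casimirs and $g$ unconstrained points of the plane. This describes all level sets, singular ones included, and it shows that theta functions give every spacelike doubly periodic solution of the udKP equation.

Two questions remain. For a nongeneric state we have described the divisor only as a limit, and a closed formula would be useful. We have also said nothing about finitely supported data in higher rank. It would be interesting to know whether the backgrounds of \cite{NGW} can be recovered from the curves $\Gamma_h$ as the period tends to infinity.

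\appendix

\section{Proof of Lemma~\ref{lem:eigen}}\label{ap:eigen}

Make $P$ a vertex of the network. Let $a_1,\dots,a_r$ be the zigzags at the white vertex $w$ in anticlockwise order, with indices taken modulo $r$. Let $\eps_i$ be the edge of type $(a_i,a_{i+1})$ at $w$, and write $V_i$ for $V_{a_i}$. We omit the brackets round vertices in divisors. Put $y=x(w)\cdot V$ and
\[
T_i=\Theta(y+V_i),\qquad \delta_{jk}=\Theta(y+V_j+V_k-P)-T_j-T_k ,
\]
and let $f_i$ be the optimal flow for $T_i$. Then $K^P(\eps_i)=\delta_{i,i+1}+\Theta(y+P)$.

Lemma~\ref{lem:fay}(i), applied to $y-P$ and the points $V_i,V_j,V_k,P$, gives $\delta_{ik}\le\max(\delta_{ij},\delta_{jk})$. Going from $i+1$ to $i$ the long way round, we see that each $\delta_{i,i+1}$ is at most the largest of the other $\delta_{j,j+1}$. So the maximum of $K^P$ at $w$ is attained at least twice.

Now let $\eps_i$ be the edge of $M_p$, and let $S=\{q\in\A:\chi_{\eps_i}(q)=1\}$, a set of faces which contains $p$. The flow $\pi=f_{i+1}-f_i=-\nabla\chi_{\eps_i}$ uses once each edge that separates $S$ from its complement. No nonzero cycle $\kappa$ conforms to it, for otherwise $f_i+\kappa$ would also be optimal, by \eqref{eq:exchange}. So $\pi$ is a simple path from $V_i$ to $V_{i+1}$, possibly without edges. The only legs which separate $S$ from its complement are $a_i$ and $a_{i+1}$. Hence any vertex which touches both a face in $S$ and a face outside $S$ lies on $\pi$.

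Fix $j$ and $k$. An optimal flow for $\Theta(y+V_j+V_k-P)$ has the form $f_j+\rho+\kappa$, where $\rho$ is a simple path from $P$ to $V_k$ and the cycle $\kappa$ conforms to $\rho+\kappa$. By \eqref{eq:exchange} and the optimality of $f_j$, the flow $f_j+\rho$ is optimal too.

The point $P$ touches a face in $S$. The point $V_k$ touches a face outside $S$, because $\chi_{\eps_{k-1}}=1$ on one side of its leg and $\chi_{\eps_k}=1$ on the other. So $\rho$ meets $\pi$. Let $Q$ be the first vertex of $\rho$ on $\pi$, and cut both paths there: $\rho=\rho'+\rho''$ and $\pi=\pi'+\pi''$.

Every edge of $\rho'$ has faces of $S$ on both sides, and all the functions $\chi_{\eps_1},\dots,\chi_{\eps_r}$ are constant on $S$. Therefore $f_1,\dots,f_r$ agree along $\rho'$, and $\rho'$ has no edge in common with $\pi$. Put
\[
\alpha=W(f_j+\rho')-W(f_j)=W(f_i+\rho')-W(f_i).
\]
Lemma~\ref{lem:fay}(i), applied to $y-Q$ and the points $V_j,Q,V_k,Q$, gives
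\[
\Theta(y+V_j+V_k-Q)+\Theta(y+Q)\le T_j+T_k .
\]
Since $f_j+\rho''$ has boundary $y+V_j+V_k-Q$, it follows that
\begin{equation}\label{eq:upper}
\delta_{jk}=\alpha+W(f_j+\rho'')-T_j-T_k\le\alpha-\Theta(y+Q).
\end{equation}
On the other hand, $\pi'$ and $\pi''$ have no common edge, so $W(f_i+\pi')+W(f_i+\pi'')=T_i+T_{i+1}$. The flow $f_i+\pi'$ has boundary $y+Q$, and $f_i+\rho'+\pi''$ has boundary $y+V_i+V_{i+1}-P$. Hence
\begin{equation}\label{eq:lower}
\delta_{i,i+1}\ge\alpha+W(f_i+\pi'')-T_i-T_{i+1}=\alpha-W(f_i+\pi')\ge\alpha-\Theta(y+Q).
\end{equation}
Thus $\delta_{jk}\le\delta_{i,i+1}$ for all $j$ and $k$, which proves (i).

In the situation of (ii), if $\eps_i\notin M_q$ then $q\notin S$, so $P$ lies on $\pi$. Then $Q=P$ and $\alpha=0$. Inequalities \eqref{eq:upper} and \eqref{eq:lower}, with $(j,k)=(i,i+1)$, give $\delta_{i,i+1}=-\Theta(y+P)$. That is, $K^P(\eps_i)=0$.

\section{Proof of Lemma~\ref{lem:surface}}\label{ap:surface}

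On the corners of a unit square of $\Z^2$, the function $\sigma$ takes two or three values. If it takes three, cut the square along the diagonal joining the two equal values. Let $\widetilde G$ be the dual graph of the resulting tiling.

The corners of an uncut square are either the points $y+\e_s$ with $|y|=-1$ or the points $y-\e_s$ with $|y|=1$. In both cases $s=1,2,3,4$ run anticlockwise. The corners of a triangle are three points of such a quadruple. Colour a tile white in the first case and black in the second. Two points $k$ and $k+\e_s-\e_{s'}$ belong to exactly one quadruple of each colour. Adjacent tiles come from different quadruples, since either they lie in different unit squares or their third corners have different heights. So $\widetilde G$ is bipartite.

Each corner of $\widetilde G$ now carries an index $s$. If an edge has $k(F')=y(w)+\e_s$ and $k(F)=y(w)+\e_{s'}$, then $y(b)=y(w)+\e_s+\e_{s'}$, so the corners $(w,F')$ and $(b,F)$ have the same index. The index is therefore constant along a zigzag. A zigzag of index $s$ has $k_s=r$ on its left and $k_s=r+1$ on its right, for some fixed $r$, and every edge across which $k_s$ changes lies on such a zigzag.

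On the surface,
\[
2k_1=\sigma+i+j,\quad 2k_2=-\sigma-i+j,\quad 2k_3=\sigma-i-j,\quad 2k_4=-\sigma+i-j .
\]
Each $k_s$ is monotone in $i$ and in $j$. It differs by a bounded amount from a linear function whose gradient lies in the $s$-th open quadrant, because $\Lambda$ is spacelike. The sets $\{k_s\le r\}$ and $\{k_s>r\}$ are thus infinite and connected, and they are separated by a single infinite zigzag. Its stabiliser is the kernel of $k_s$ in $\Lambda$, so its class is primitive. Its direction is that of the gradient turned anticlockwise through a right angle. The four classes are therefore distinct and in anticlockwise order, as are the indices at each vertex. Hence $G$ is minimal and $N$ is a quadrilateral.

\end{document}
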